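\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\jj}{\mathbf{j}}

\begin{document}
\title[Subexponential Hardy--Littlewood constants]{Subexponential upper bounds for the constants of the multilinear Hardy--Littlewood inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known upper bounds in the Hardy--Littlewood inequality for $m$-linear forms on $\ell_p$, $p\ge 2m$, contain a factor $\exp(cm^2/p)$, which is exponential in $m$ when $p$ is comparable to $m$. We prove that the real and the complex constants grow subexponentially in $m$, uniformly in $p$. For complex scalars the growth is at most quasi-polynomial if $p\ge(2+\varepsilon)m$, and at most polynomial if $p\ge m\log m$.
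\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\K$ is the real or the complex field and $m\ge2$. For $2m\le p\le\infty$, denote by $C^{\K}_{m,p}$ the least constant such that
\begin{equation}\label{HL}
\Big(\sum_{j_1,\dots,j_m=1}^n|T(e_{j_1},\dots,e_{j_m})|^{\rho}\Big)^{1/\rho}\le C^{\K}_{m,p}\|T\|,
\qquad \frac1\rho=\frac{m+1}{2m}-\frac1p,
\end{equation}
for every $n$ and every $m$-linear form $T:\ell_p^n\times\dots\times\ell_p^n\to\K$. Its finiteness is the Hardy--Littlewood inequality \cite{HL,PP}, and for $p=\infty$ it is the Bohnenblust--Hille inequality \cite{BH}. Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS} showed that $C^{\K}_{m,\infty}=O(m^{0.37})$. Ara\'ujo, Pellegrino and da Silva e Silva \cite{APS} proved that
\begin{equation}\label{old}
C^{\K}_{m,p}\le \sigma_{\K}^{\,2m(m-1)/p}\big(C^{\K}_{m,\infty}\big)^{1-2m/p},
\qquad \sigma_{\R}=\sqrt2,\quad \sigma_{\C}=2/\sqrt\pi .
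\end{equation}
This bound is polynomial in $m$ when $p$ is at least of order $m^2/\log m$, and exponential when $p$ is of order $m$. It was refined in \cite{AP} for $p>2m^3-4m^2+2m$ and in \cite{Pe} for smaller $p$, but for $p\le m^2$ the factor $\exp(cm^2/p)$ remains. A recent comparison by Pellegrino and Teixeira \cite{PT} of the corresponding constants for homogeneous polynomials likewise requires $p/m^2\to\infty$.

The proof of \eqref{old} passes through a mixed-norm inequality on $\ell_\infty$ whose exponents differ by an amount of order $m/p$. By \cite[Theorem A]{NPSST}, the logarithm of the best real constant in that inequality has order $m^2/p$ whenever $m^2/(p\log m)\to\infty$. So that route cannot remove the exponential factor. We remove it by a different argument.

\begin{theorem}\label{main}
There is an absolute constant $\kappa$ such that the following hold for all $m\ge2$.

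\textup{(a)} If $2m\le p\le\infty$, then
\[
C^{\C}_{m,p}\le\exp\big(\kappa\, m^{1/2}\log^3m\big)
\qquad\text{and}\qquad
C^{\R}_{m,p}\le\exp\big(\kappa\, m^{3/4}\log^3m\big).
\]

\textup{(b)} If $2m<p<\infty$ and
\[
\Phi(m,p)=\frac{p}{p-2m}\Big(1+\frac{m\log m}{p}\Big)^5,
\]
then
\[
C^{\C}_{m,p}\le m^{\kappa\,\Phi(m,p)}
\qquad\text{and}\qquad
C^{\R}_{m,p}\le m^{\kappa\sqrt m\,\Phi(m,p)} .
\]
\end{theorem}

In particular, the complex constants grow polynomially as soon as $p\ge m\log m$. One would like a polynomial bound for all $p\ge2m$ and both fields. We do not prove this; Section 3 says what is missing.

The main step, Proposition \ref{moments}, bounds the moments of $T$ at a random sign vector. We maximize these moments over diagonal weights in $\ell_r$ and lower $r$ to $p$ in small steps. Each step is controlled by Markov's inequality along biased sign flips, a device from the analysis of Boolean functions \cite{NS,BB}. The other ingredients are adaptations of known arguments. Lemma \ref{transfer} is the transfer principle of \cite{HL,PP,APS}, proved with coefficient-dependent weights and Jensen's inequality, much as in \cite{PT}. The comparison of the moments of a Rademacher sum with its largest coefficients is as in \cite{MS}. The final induction is that of \cite{BPS}.

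\section{The proof}

The letter $C$ denotes absolute constants, which may change from line to line. In view of \eqref{old}, we may assume that $m$ exceeds any given absolute constant. We write $\|T\|_p$ for the norm of $T$ on $(\ell_p^n)^m$, $a_{\jj}=T(e_{j_1},\dots,e_{j_m})$ for its coefficients, $|\cdot|_q$ for the $\ell_q$ norm of an array, and
\[
|a|_{i;\mu,q}=\Big(\sum_{j_i}\Big(\sum_{j_k,\ k\ne i}|a_{\jj}|^q\Big)^{\mu/q}\Big)^{1/\mu}.
\]
Put $I=\{1,\dots,m\}\times\{1,\dots,n\}$ and regard $T$ as a function of $y=(y^1,\dots,y^m)\in\K^I$. It is affine in each coordinate $y_\nu$, $\nu\in I$. Its partial derivatives are denoted by $\partial_\nu T$, and $\partial_iT=(\partial_{(i,j)}T)_{j\le n}$. Products of vectors are taken coordinatewise. For $W\in\K^I$ we set $T_W(y)=T(Wy)$; this form has coefficients $(aW)_{\jj}=a_{\jj}\prod_iW_{ij_i}$. Norms $\|\cdot\|_{L^s}$ refer to a uniformly distributed $x\in\{-1,1\}^I$.

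We need Khinchin's inequality only in a crude form. A linear form $g$ with real or complex coefficients satisfies $\|g\|_{L^4}\le3^{1/4}\|g\|_{L^2}$. By the inequalities of Minkowski and H\"older, every $k$-linear form $g$ then satisfies
\begin{equation}\label{Kh}
\|g\|_{L^2}\le 3^{k(1/q-1/2)}\|g\|_{L^q}\qquad(1\le q\le2).
\end{equation}
Since $|\partial_iT(x)|_1\le\|T\|_\infty$, this gives the mixed Littlewood inequality
\begin{equation}\label{ML}
|a|_{i;1,2}\le3^{m/2}\|T\|_\infty .
\end{equation}

\begin{lemma}\label{transfer}
Let $1\le p<p'\le\infty$, $\frac1r=\frac1p-\frac1{p'}$, and let $1\le\mu'<\mu\le q<\infty$ satisfy $\frac1\mu=\frac1{\mu'}-\frac mr$. If $|a|_{i;\mu',q}\le M\|T\|_{p'}$ for all $T$ and $i$, then $|a|_{i;\mu,q}\le M\|T\|_p$ for all $T$ and $i$.
\end{lemma}

\begin{proof}
Let $\sigma_{kj}$ be the $\ell_q$ norm of the slice $j_k=j$ of $a$. Normalize so that $\max_k\sum_j\sigma_{kj}^\mu=1$, and let $i$ attain the maximum. The weights $W_{kj}=\sigma_{kj}^{\mu/r}$ satisfy $|W^k|_r\le1$, so $\|T_W\|_{p'}\le\|T\|_p$. Consider the probability $\pi(\jj)=|a_{\jj}|^q\sigma_{ij_i}^{\mu-q}$ on the support of $a$. Jensen's inequality, applied to the inner and then to the outer sum, gives
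\[
\log|aW|_{i;\mu',q}\ge\frac\mu r\sum_{k=1}^m\E_\pi\log\frac{\sigma_{kj_k}}{\sigma_{ij_i}}.
\]
If $\mu<q$, then $\E_\pi(\sigma_{kj_k}/\sigma_{ij_i})^{\mu-q}=\sum_j\sigma_{kj}^\mu\le1$, so every term on the right is nonnegative. If $\mu=q$, then every $i$ attains the maximum and $\pi$ does not depend on $i$. In that case we get the same conclusion by choosing $i$ to minimize $\E_\pi\log\sigma_{ij_i}$. Hence $1\le M\|T\|_p$.
\end{proof}

In the next two propositions we use the parameters
\[
\beta=\frac mp,\qquad \delta=\frac12-\beta,\qquad \frac1\lambda=1-\beta=\frac12+\delta,\qquad d=1+\beta\log m,\qquad D=m^5,
\]
and we assume that
\begin{equation}\label{range}
\beta\ge1/m\quad\text{and}\quad\delta\ge1/m .
\end{equation}
We put $\eta=1$ if $\K=\C$ and $\eta=m^{-1/2}$ if $\K=\R$. The letter $Q$ denotes a quantity of the form
\[
Q=\exp\Big(\frac{Cd^5\log m}{\eta\,\delta}\Big).
\]

\begin{proposition}\label{moments}
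For every $s\ge s_0:=\max\{D,ne^{-D}\}$ we have $\|T\|_{L^s}\le Q\,s^{\beta}\|T\|_p$.
\end{proposition}

\begin{proof}
Assume that $T\neq0$. For $p\le r<\infty$ let $\gamma(r)=\beta-m/r\ge0$ and
\[
\Theta(r)=\sup\big\{s^{-\gamma(r)}\|T_W\|_{L^s}:\ s\ge s_0,\ W\in\K^I,\ |W^i|_r\le1\text{ for all }i\big\}.
\]
This is finite, and $\Theta(p)\le\|T\|_p$. For $r=mD$, the constant weight $n^{-1/r}$ gives
\[
\|T\|_{L^s}\le(n/s)^{m/r}s^\beta\,\Theta(mD)\le e\,s^\beta\,\Theta(mD)\qquad(s\ge s_0).
\]
We claim that, with $\tau_0=c_0\eta\delta/d^5$ and a small absolute constant $c_0>0$,
\begin{equation}\label{step}
\Theta(r)\le8\,\Theta(r')\qquad\text{whenever}\quad r'=\frac r{1+\tau}\ge p,\quad 0<\tau\le\tau_0 .
\end{equation}
At most $C(\log m)/\tau_0$ such steps lead from $mD$ to $p$, so \eqref{step} implies the proposition.

\medskip
\noindent 1) \emph{Choice of the new weights.} Normalize $\Theta(r)=1$ and write $\gamma=\gamma(r)$. Choose admissible $s$ and $W$ such that $F=T_W$ satisfies $\|F\|_{L^s}\ge\frac34s^\gamma$. Define
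\[
w_\nu=|W_\nu|^r+\frac1n,\qquad
\phi_\nu=\frac1m+\frac1r\log^+\frac1{sw_\nu},\qquad
F_\theta(y)=F(e^{-\theta\phi}y).
\]
Then $\sum_jw_{ij}\le2$ for each $i$, and $1/m\le\phi_\nu\le D$. The number $\phi_\nu$ measures how far $W_\nu$ may be enlarged at small cost, provided that few coordinates are enlarged.

Since $|W_\nu|e^{-\tau\phi_\nu}\le s^{\tau/r}w_\nu^{1/r'}$, we have
\[
\|F_\tau\|_{L^s}\le2^{m/r'}s^{m\tau/r+\gamma(r')}\Theta(r')\le2s^\gamma\Theta(r').
\]
It is therefore enough to show that $h(\theta):=\|F_\theta\|_{L^s}$ satisfies
\begin{equation}\label{goal}
h(\theta)\ge\tfrac14s^\gamma\qquad(0\le\theta\le\tau_0).
\end{equation}
Changing one of the $m$ arguments at a time and using $\Theta(r)=1$, we get $\|F-F_\theta\|_{L^s}\le m\theta Ds^\gamma$. Thus $h(\theta)\ge\frac12s^\gamma$ for $\theta\le\theta_0:=1/(4mD)$.

Now let $\theta_0\le\theta\le\eta$, $t\ge1$ and $K=ts/\eta$. Let $x\mapsto A(x)\subset I$ be an arbitrary map with $\sum_{\nu\in A(x)}\phi_\nu\le K$ for all $x$. In the next three steps we prove that
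\begin{equation}\label{grad}
\Big\|\sum_{\nu\in A(x)}\phi_\nu|\partial_\nu F_\theta(x)|\Big\|_{L^{2s}}\le \frac{Cd^{5/2}}{\eta}\,t^\beta s^\gamma .
\end{equation}
For this we use the function
\[
P(z)(x)=F\big(e^{-\theta\phi-z\phi\mathbf 1_{A(x)}}\,x\big),\qquad z\in\C,
\]
where a real form is extended to complex arguments by multilinearity. It is entire, with values in the complex space $L^{2s}$.

\medskip
\noindent 2) \emph{A bound on a disc.} Put $k=mK\ge s$, so that $|A(x)|\le k$. Suppose that $|A|\le k$ and that $\zeta\in\K^I$ satisfies $|\zeta|\le e^\phi$ on $A$ and $|\zeta|\le1$ off $A$. Then for each $i$
\[
|(W\zeta)^i|_r^r\le1+e^{r/m}\sum_{j:(i,j)\in A}\max\{w_{ij},1/s\}\le4e^{r/m}k/s,
\]
and consequently $\|T_{W\zeta}\|_{L^{s'}}\le e(4k/s)^{m/r}(s')^\gamma$ for all $s'\ge s_0$. Because $k\ge mne^{-D}$, the set $I$ has at most $e^{2Dk}$ subsets with at most $k$ elements. Take $s'=2Dk\ge2s$. If one vector $\zeta_A$ as above is chosen for each such subset $A$, then
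\begin{equation}\label{union}
\Big\|\max_A|T_{W\zeta_A}|\Big\|_{L^{2s}}\le e\max_A\|T_{W\zeta_A}\|_{L^{s'}}
\le Cs^\gamma(Dk/s)^\beta\le Cm^{7\beta}t^\beta s^\gamma .
\end{equation}

Let $|z|\le\eta$ and $\zeta=e^{-\theta\phi-z\phi\mathbf 1_A}$. If $\K=\C$, then $\zeta$ is allowed in \eqref{union}. If $\K=\R$, put $\zeta_\pm=\operatorname{Re}\zeta\pm(2\eta)^{-1}\operatorname{Im}\zeta$, so that
\[
\zeta=\tfrac12(1+2\mathrm i\eta)\zeta_++\tfrac12(1-2\mathrm i\eta)\zeta_- .
\]
On $A$ we have $|\zeta_\pm|\le e^{\eta\phi}(1+\phi/2)\le e^\phi$, and off $A$ we have $\zeta_\pm=\zeta$. Expand in each of the $m$ arguments. This writes $T_{W\zeta}$ as a combination of forms allowed in \eqref{union}. The coefficients do not depend on $A$, and their moduli add up to $(1+4\eta^2)^{m/2}\le e^2$. For both fields we obtain
\begin{equation}\label{disc}
\|P(z)\|_{L^{2s}}\le Cm^{7\beta}t^\beta s^\gamma\qquad(|z|\le\eta).
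\end{equation}

\medskip
\noindent 3) \emph{A better bound on a segment.} Let $0\le z\le\eta/2$ and fix $x$. Let $\mathbb P_0$ and $\mathbb P_1$ be the laws of independent signs $(\xi_\nu)_{\nu\in I}$ for which the probability of $\xi_\nu=-1$ is, respectively,
\[
u_\nu=\tfrac12\big(1-e^{-\theta\phi_\nu}\big)
\qquad\text{and}\qquad
u'_\nu=\tfrac12\big(1-e^{-(\theta+z\mathbf 1_{A(x)}(\nu))\phi_\nu}\big).
\]
Since $F$ is affine in each coordinate, $P(z)(x)=\E_1F(x\xi)$. We have
\[
1\le\frac{u'_\nu}{u_\nu}\le\frac{\theta+z}{\theta}\le M:=\frac2{\theta_0},
\qquad\sum_{\nu\in A(x)}u'_\nu\le\eta K=ts .
\]
The density $\Lambda=d\mathbb P_1/d\mathbb P_0$ is thus at most $M$ raised to the number of $\nu\in A(x)$ with $\xi_\nu=-1$. Take now $s'=1+ts\log M\ge2s$. Then
\[
\E_0\Lambda^{s'/(s'-1)}=\E_1\Lambda^{1/(s'-1)}\le\prod_{\nu\in A(x)}\big(1+u'_\nu(e^{1/(ts)}-1)\big)\le e^2,
\]
and H\"older's inequality gives $|P(z)(x)|\le e^2(\E_0|F(x\xi)|^{s'})^{1/s'}$. The law $\mathbb P_0$ does not depend on $x$, so $x\xi$ is uniformly distributed under it when $x$ is. Hence $\|P(z)\|_{L^{2s}}\le e^2\|F\|_{L^{s'}}\le e^2(s')^\gamma$. Since $(\log m)^{2\beta}\le1+2\beta\log m\le2d$, it follows that
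\begin{equation}\label{segment}
\|P(z)\|_{L^{2s}}\le Cd^{1/2}t^\beta s^\gamma\qquad(0\le z\le\eta/2).
\end{equation}

\medskip
\noindent 4) \emph{Markov's inequality.} Let $P_N$ be the Taylor polynomial of $P$ at $0$ of degree $N=\lceil11\beta\log m\rceil\le12d$, and note that $2^{-N}m^{7\beta}\le1$. By \eqref{disc} and Cauchy's estimates, $\|P(z)-P_N(z)\|_{L^{2s}}\le Ct^\beta s^\gamma$ on $[0,\eta/2]$. So $P_N$ also satisfies \eqref{segment}.

Markov's inequality states that a real polynomial of degree $N$ on an interval of length $l$ has derivative at most $2N^2/l$ times its maximum modulus. It extends to vector-valued polynomials by applying real linear functionals. Therefore
\[
\Big\|\sum_{\nu\in A(x)}\phi_\nu x_\nu\partial_\nu F_\theta(x)\Big\|_{L^{2s}}=\|P_N'(0)\|_{L^{2s}}\le\frac{Cd^{5/2}}\eta\,t^\beta s^\gamma .
\]
Split $A(x)$ into four sets according to the quadrant containing $x_\nu\partial_\nu F_\theta(x)$, and apply this estimate to each of them. This proves \eqref{grad}.

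\medskip
\noindent 5) \emph{A differential inequality.} Suppose that $\theta_0\le\theta\le\eta$ and $h=h(\theta)\ge\frac14s^\gamma$. Write $c_\nu=\partial_\nu F_\theta(x)$, which does not depend on $x_\nu$, and $\psi(v)=|v|^{s-2}\bar v$. Then
\[
-h'(\theta)=h^{1-s}\sum_\nu\phi_\nu\operatorname{Re}\E\big[\psi(F_\theta)x_\nu c_\nu\big].
\]
Let $\E_\nu$ denote the average over $x_\nu$ alone. From $|\psi(v)-\psi(v')|\le s|v-v'|\max\{|v|,|v'|\}^{s-2}$ we get
\[
\big|\E_\nu[\psi(F_\theta)x_\nu c_\nu]\big|\le\min\big\{|c_\nu|\,\E_\nu|F_\theta|^{s-1},\ 2s|c_\nu|^2\,\E_\nu|F_\theta|^{s-2}\big\}.
\]
Use the first bound where $|c_\nu|>h/s$ and the second elsewhere. H\"older's inequality then yields
\[
-h'(\theta)\le3\|Y\|_{L^s},\qquad Y=\sum_\nu\phi_\nu\min\{|c_\nu|,\ s|c_\nu|^2/h\}.
\]

For each $x$, order $I$ by decreasing $|c_\nu|$. For $l\ge1$ let $A_l(x)$ be the longest initial segment on which $\sum\phi_\nu\le K_l:=2^ls/\eta$, and put $g_l=\sum_{\nu\in A_l}\phi_\nu|c_\nu|$. As $\phi_\nu\le D\le K_l/2$, either $A_l=I$ or $\sum_{\nu\in A_l}\phi_\nu\ge K_l/2$. Hence $|c_\nu|\le2g_l/K_l$ off $A_l$, and
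\[
Y\le g_1+\frac{4s}h\sum_{l\ge2}\frac{g_l^2}{K_l}.
\]
Applying \eqref{grad} with $t=2^l$, and recalling that $1-2\beta=2\delta$, we obtain
\begin{equation}\label{ode}
-h'(\theta)\le\frac{Cd^5}\eta\,s^\gamma\sum_{l\ge0}2^{-2l\delta}\le\frac{Cd^5}{\eta\delta}\,s^\gamma .
\end{equation}
Since $h(\theta_0)\ge\frac12s^\gamma$, the function $h$ cannot fall below $\frac14s^\gamma$ before time $\tau_0$ if $c_0$ is small enough. This proves \eqref{goal}, and with it \eqref{step}.
\end{proof}

The next proposition converts these moment bounds into an estimate with no restriction involving $n$.

\begin{proposition}\label{strong}
For every $T$ and every $i$ we have $\big\|\,|\partial_iT|_\lambda\big\|_{L^2}\le Q\|T\|_p$.
\end{proposition}

\begin{proof}
We may take $i=1$. Write $\mathcal N(T)=\big\|\,|\partial_1T|_\lambda\big\|_{L^2}$, which is a norm on $m$-linear forms.

\medskip
\noindent 1) \emph{A bound depending on $n$.} Let $c_1^*\ge\dots\ge c_n^*$ be the moduli of the entries of $\partial_1T(x)$, and let $S_k=c_1^*+\dots+c_k^*$. Given $x^2,\dots,x^m$, some choice of the $k$ corresponding signs in $x^1$ makes the conditional mean of $T(x)$ at least $S_k/2$ in modulus. This choice has probability $2^{-k}$, so $\|S_k\|_{L^s}\le4\|T\|_{L^s}$ for $s\ge k$. By Proposition \ref{moments},
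\[
\|c_k^*\|_{L^2}\le4Qk^{-1/\lambda}\|T\|_p\qquad(s_0\le k\le n).
\]
Since $\sum_{s_0\le k\le n}1/k\le D+1$, the triangle inequality in $L^{2/\lambda}$ shows that these terms contribute at most $CDQ\|T\|_p$ to $\mathcal N(T)$. The terms with $k<s_0$ have $\ell_\lambda$ norm at most $S_{\min\{D,n\}}$ if $s_0=D$, and at most $s_0^\delta|\partial_1T|_2$ in any case. Absorbing powers of $m$ into $Q$, we get
\begin{equation}\label{window}
\mathcal N(T)\le Q\|T\|_p+(ne^{-D})^\delta|a|_2 .
\end{equation}

\medskip
\noindent 2) \emph{Splitting into scales.} Let $\|T\|_p=1$. Denote by $\sigma_{kj}$ the $\ell_2$ norm of the slice $j_k=j$ of $a$, with $\sigma_{kj}=0$ for $j>n$. Reorder the coordinates of each argument so that $\sigma_{kj}$ is nonincreasing in $j$. By \eqref{ML} and Lemma \ref{transfer}, $|a|_{k;\lambda,2}\le3^{m/2}$. So the numbers $b_{k,u}=2^{u/\lambda}\sigma_{k,2^u}$, $u=0,1,\dots$, satisfy
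\begin{equation}\label{b}
|(b_{k,u})_u|_\lambda\le3^m .
\end{equation}
Let $L=m^4$ and $B_l=\{j:2^{lL}\le j<2^{(l+1)L}\}$ for $l\ge0$. Let $T[E]$ be the form that keeps only the coefficients with all indices in $E$. Then
\[
T=\sum_{l\text{ even}}T[B_l\cup B_{l+1}]+\sum_{l\text{ odd}}T[B_l\cup B_{l+1}]-\sum_{l\ge1}T[B_l]+U,
\]
where $U$ keeps the coefficients whose indices do not all lie in two consecutive sets $B_l$.

Each of the three sums has the form $\sum_lT[E_l]$, with pairwise disjoint sets $E_l\subset B_l\cup B_{l+1}$. The triangle inequality in $L^{2/\lambda}$ gives
\[
\mathcal N\Big(\sum_lT[E_l]\Big)\le\big|(\mathcal N(T[E_l]))_l\big|_\lambda .
\]
We also have the standard diagonal estimate
\begin{equation}\label{diag}
\big|(\|T[E_l]\|_p)_l\big|_\lambda\le1 .
\end{equation}
To see it, take unit vectors $y_l^1,\dots,y_l^m$ of $\ell_p^n$, supported in $E_l$, at which $T$ equals $\|T[E_l]\|_p$. Let $t_l\ge0$ satisfy $\sum t_l^p\le1$. Take independent random signs $\varepsilon_l^k$ for $k<m$, and put $\varepsilon^m_l=\prod_{k<m}\varepsilon_l^k$. The mean value of $T$ at the vectors $\sum_l\varepsilon_l^kt_ly_l^k$, $k=1,\dots,m$, is $\sum_lt_l^m\|T[E_l]\|_p$. So this sum is at most $1$, and \eqref{diag} follows by duality.

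The form $T[E_l]$ lives in dimension at most $2^{(l+2)L}$. Its coefficients have $\ell_2$ norm at most
\[
\sum_{lL\le u<(l+2)L}2^{u/2}\sigma_{1,2^u}\le2^{-lL\delta}\sum_{lL\le u<(l+2)L}b_{1,u}.
\]
By \eqref{window}, \eqref{b}, \eqref{diag} and $\delta\ge1/m$,
\[
\mathcal N\Big(\sum_lT[E_l]\Big)\le Q+(2^{2L}e^{-D})^\delta\,2L\,3^m\le Q+1 .
\]

\medskip
\noindent 3) \emph{The remainder.} Fix $k\ne k'$. For $u\ge L$ let $J_u$ be the set of $\jj$ with
\[
\max_ij_i<2^{u+1},\qquad j_k\ge2^u,\qquad j_{k'}<2^{u-L}.
\]
As $k,k',u$ vary, these sets cover the support of $U$. Put $\alpha_u=|a\mathbf 1_{J_u}|_2$ and $\alpha'_u=|a\mathbf 1_{J_u}|_{k;1,2}$, so that $\alpha_u^2\le\sigma_{k,2^u}\alpha'_u$. Given $t_u\ge0$ with $\sum t_u\le1$, define nonnegative weights by
\[
W_{ij}^p=\sum_ut_u2^{-u-1}\mathbf 1_{\{j<2^{u+1}\}}\quad(i\ne k'),\qquad
W_{k'j}^p=\sum_ut_u2^{L-u}\mathbf 1_{\{j<2^{u-L}\}}.
\]
Then $\|T_W\|_\infty\le1$, and $\prod_iW_{ij_i}\ge(t_u2^{-u-1})^\beta2^{L/p}$ on $J_u$. The ranges of $j_k$ in different sets $J_u$ are disjoint, so \eqref{ML} applied to $T_W$ gives
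\[
\sum_ut_u^\beta2^{-u\beta}\alpha'_u\le3^m2^{-L/p}.
\]
By duality, $|(2^{-u\beta}\alpha_u')_u|_\lambda\le3^m2^{-L/p}$. Now $(2^{u\delta}\alpha_u)^2\le b_{k,u}2^{-u\beta}\alpha'_u$, so \eqref{b} and the Cauchy--Schwarz inequality imply
\[
|(2^{u\delta}\alpha_u)_u|_\lambda\le3^m2^{-L/(2p)}.
\]
H\"older's inequality gives $|a\mathbf 1_{J_u}|_{1;\lambda,2}\le2^{(u+1)\delta}\alpha_u$. Since $\lambda\le2$, the set function $J\mapsto|a\mathbf 1_J|_{1;\lambda,2}^\lambda$ is increasing and subadditive. Also, by Minkowski's inequality, $\mathcal N(U)$ is at most the norm $|\cdot|_{1;\lambda,2}$ of the coefficients of $U$. As $p\le m^2$, we conclude that
\[
\mathcal N(U)\le2m^23^m2^{-L/(2p)}\le1 .
\]
Thus $\mathcal N(T)\le3Q+4$, which is a bound of the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(b) If \eqref{range} fails, then $p>m^2$ or $p/(p-2m)>m/2$, and in both cases \eqref{old} already gives the result. So assume \eqref{range}.

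Define $q_k$ by $1/q_k=1/2+\delta/k$; thus $q_1=\lambda$ and $q_m=\rho$. For $S\subset\{1,\dots,m\}$ let $\partial_ST(x)$ be the array of coefficients of the form obtained from $T$ by inserting $x^i$ in every argument $i\notin S$. Put
\[
M_k=\max_{|S|=k}\big\|\,|\partial_ST|_{q_k}\big\|_{L^2}.
\]
Then $M_m=|a|_\rho$, and $M_1\le Q\|T\|_p$ by Proposition \ref{strong}. For $k\ge2$ we have $k/q_k=(k-1)/q_{k-1}+1/2$. Hence every array $b$ with $k$ indices satisfies Blei's inequality, a consequence of the inequalities of H\"older and Minkowski (see \cite[Section 2]{BPS}):
\[
|b|_{q_k}\le\prod_{i=1}^k\Big(\sum_{j_l,\ l\ne i}\Big(\sum_{j_i}|b_{\jj}|^2\Big)^{q_{k-1}/2}\Big)^{1/(kq_{k-1})}.
\]
Take $b=\partial_ST(x)$. By \eqref{Kh} for linear forms, the $k$th power of the factor belonging to $i\in S$ is at most
\[
3^{\delta/(k-1)}\big(\E_{x^i}|\partial_{S\setminus\{i\}}T|_{q_{k-1}}^2\big)^{1/2}.
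\]
H\"older's inequality now gives $M_k\le3^{\delta/(k-1)}M_{k-1}$. Therefore
\begin{equation}\label{final}
|a|_\rho\le3^{\delta(1+\log m)}M_1\le2mQ\|T\|_p .
\end{equation}
Since $d^5/\delta=2\Phi(m,p)$, this proves (b).

\medskip
(a) Put $\delta'=(\eta m)^{-1/2}\log^3m$, which lies in $[1/m,1/4]$ for large $m$. The case $p=\infty$ is covered by \cite{BPS}. If $\delta=1/2-m/p\ge\delta'$, the result follows from (b).

Suppose then that $0\le\delta<\delta'$. Define $p'>p$ by $m/p'=1/2-\delta'$, and let $\lambda',\rho',Q'$ be the quantities associated with $p'$. For all $T$ and $i$, inequality \eqref{Kh}, Proposition \ref{strong} and \eqref{final} give
\[
|a|_{i;\lambda',2}\le3^{m\delta'}Q'\|T\|_{p'},\qquad |a|_{i;\rho',\rho'}\le2mQ'\|T\|_{p'} .
\]
Interpolate by H\"older's inequality, with weights $1-\delta/\delta'$ and $\delta/\delta'$ respectively. The result is
\[
|a|_{i;\mu',\rho}\le2m\,3^{m\delta'}Q'\|T\|_{p'},\qquad
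\frac1{\mu'}=\frac1\rho+\delta'-\delta=\frac1\rho+\frac mp-\frac m{p'} .
\]
Lemma \ref{transfer} with $\mu=q=\rho$ shows that $C^{\K}_{m,p}\le2m\,3^{m\delta'}Q'$. Hence
\[
\log C^{\K}_{m,p}\le Cm\delta'+\frac{C\log^6m}{\eta\delta'}\le C\Big(\frac m\eta\Big)^{1/2}\log^3m,
\]
which is (a).
\end{proof}

\section{Constants with subexponential and polynomial growth}

Part (b) of Theorem \ref{main} has the following immediate consequence.

\begin{corollary}
Let $\varepsilon>0$. There is a constant $\kappa_\varepsilon$ such that, for all $m\geq2$ and $p\ge(2+\varepsilon)m$,
\[
C^{\C}_{m,p}\le\exp(\kappa_\varepsilon\log^6m),\qquad
C^{\R}_{m,p}\le\exp(\kappa_\varepsilon\sqrt m\log^6m).
\]
If in addition $p\ge\varepsilon m\log m$, then
\[
C^{\C}_{m,p}\le m^{\kappa_\varepsilon},\qquad C^{\R}_{m,p}\le m^{\kappa_\varepsilon\sqrt m}.
\]
\end{corollary}

For $m<p<2m$, inequality \eqref{HL} holds with the exponent $p/(p-m)$ in place of $\rho$ \cite{DS}. Let $C^{\K}_{m,p}$ denote the least constant in this range too. The bound $2^{(m-1)(p-m)/p}$ of \cite{AAMNPS} is exponential when $p\ge(1+\varepsilon)m$. Lemma \ref{transfer}, with $p'=2m$, $\mu'=2$ and $\mu=q=p/(p-m)$, shows that $C^{\K}_{m,p}\le C^{\K}_{m,2m}$. We obtain subexponential growth over the whole range.

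\begin{corollary}
The bounds of Theorem \ref{main}\textup{(a)} hold for all $m<p\le\infty$. In particular, for both fields,
\[
\lim_{m\to\infty}\ \sup_{m<p\le\infty}\big(C^{\K}_{m,p}\big)^{1/m}=1 .
\]
\end{corollary}

Our estimates are asymptotic, and we have not optimized $\kappa$ or the powers of $\log m$. They improve on \eqref{old} when $p=o(m^2/\log m)$ for complex scalars and when $p=o(m^{3/2}/\log m)$ for real scalars. For substantially larger $p$, the bounds of \cite{AP,APS,Pe} remain better.

We do not know whether $\sup_{p\ge2m}C^{\K}_{m,p}$ grows polynomially. Two losses keep the present argument from even a quasi-polynomial bound. The first is the factor $1/\delta$ from the sum over scales in \eqref{ode}, which blows up at $p=2m$. The second occurs only for real scalars, where \eqref{disc} is obtained on a disc of radius $m^{-1/2}$ rather than $1$.

\end{document}
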